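\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\B}{\mathcal B}
\newcommand{\dm}{\diamond}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Linear Stability of Elliptic Relative Equilibria of the\\
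Restricted Four-body Problem via a Dispersion Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Zhou used $\omega$-Maslov index theory to determine the stability
diagram of the elliptic relative equilibria of the restricted four-body problem
with primaries in a Lagrangian triangle. We give a short elementary proof of
their classification, for all mass parameters and all eccentricities
$e\in[0,1)$. The parameter values at which $\ee^{\ii\theta}$ is a Floquet
multiplier are arranged along one curve. Because a $4\times4$ symplectic matrix
has only two pairs of eigenvalues, this curve first decreases and then
increases. The two stable regions, the order of the degenerate surfaces and the
normal forms are read off from it.
\end{abstract}

\section{Introduction and main results}

Point masses $m_1,\dots,m_n>0$ at positions $q_1,\dots,q_n\in\R^2=\C$ move
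according to Newton's equations
\begin{equation}\label{newton}
 m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad
 U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{equation}
A configuration $z=(z_1,\dots,z_n)$ is \emph{central} if
$\partial U/\partial q_i(z)=-\mu m_iz_i$ for some $\mu>0$ and all $i$. In that
case each elliptic solution of $\ddot\zeta=-\mu\zeta/|\zeta|^3$ produces a
periodic solution $q=\zeta z$ of \eqref{newton}. Meyer and Schmidt \cite{MS}
named it an \emph{elliptic relative equilibrium} (ERE).

For three bodies, Mart\'inez, Sam\`a and Sim\'o \cite{MSS} studied the stability
of these solutions at small eccentricity. The diagrams for all $e\in[0,1)$ were
obtained through index theory by Hu, Long and Sun \cite{HLS} in the Lagrangian
case and by Zhou and Long \cite{ZL} in the Euler case. Liu and Zhou \cite{LZ}
carried the method over to a massless body attracted by a Lagrangian triangle,
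whose equilibria had been studied by Leandro \cite{Lea}. The reduction was
extended to more primaries in \cite{XLZ}. Two recent papers cover parts of the
diagram of \cite{LZ}. Chu \cite{Chu}, again by index theory, obtains a real pair
of multipliers when the matrix $K$ below is indefinite, a hyperbolic region, and
stability near the Kepler parameters. Hu and Wu \cite{HW} determine the structure
of the multiplier $1$ in any dimension, using a Hardy space splitting and a Hill
determinant formula.

Our purpose is a simple proof of the whole classification in \cite{LZ}. We begin
with the reduction. Throughout,
\[
 \rho=1+e\cos t,\qquad
 J_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 J=\begin{pmatrix}0&-I_2\\I_2&0\end{pmatrix}.
\]

\begin{theorem}\label{T:red}
Let four masses have sum $1$, with $m_4\to0$ and the other three tending to
positive limits. Suppose that their central configurations tend to four distinct
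points $z_1,z_2,z_3,z^*$, the first three forming an equilateral triangle of
side $1$. Remove the center of mass and take the true anomaly $t$ as time. In
suitable symplectic coordinates, the linearized system at the ERE tends to the
direct sum of three systems of the form
\begin{equation}\label{ham}
 \xi'=J\begin{pmatrix}I_2&-J_2\\J_2&I_2-K/\rho\end{pmatrix}\xi,
 \qquad K=\diag(a,b).
\end{equation}
The Kepler part has $(a,b)=(3,0)$. The Lagrangian part has
$a,b=\frac12(3\pm\sqrt{9-\beta_L})$, where
$\beta_L=27(m_1m_2+m_2m_3+m_3m_1)$. The \emph{essential part} has
$a=1+\alpha+3\beta$ and $b=1+\alpha-3\beta$, where
\[
 \alpha=\frac12\sum_{i=1}^3\frac{m_i}{|z_i-z^*|^3}\ \ge\
 \beta=\frac12\left|\sum_{i=1}^3\frac{m_i(z_i-z^*)^2}{|z_i-z^*|^5}\right|.
\]
\end{theorem}

Let $M$ be the monodromy matrix of the essential part over $[0,2\pi]$. It is
\emph{spectrally stable} if all its eigenvalues (the \emph{multipliers}) lie on
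the unit circle, and \emph{hyperbolic} if none does. It is \emph{linearly
stable} if it is spectrally stable and diagonalizable, and \emph{strongly
stable} if all nearby symplectic matrices are linearly stable.

The exterior non-convex region $\Pi_N$ of \cite{LZ} lies in the open angle at
$z_3$ vertically opposite to the triangle.

\begin{theorem}\label{T:nonconvex}
\begin{enumerate}
\item If $z^*$ lies in this angle, in particular if $z^*\in\Pi_N$, then $M$ has
a real multiplier greater than $1$ for every $e\in[0,1)$.
\item If $m_1=m_2=0$ and $|z^*-z_3|=1$, then $M$ is spectrally stable but not
linearly stable.
\end{enumerate}
\end{theorem}

From now on $\alpha\ge\beta>0$ are free parameters. For
$\omega=\ee^{\ii\theta}$ put $\nu_\omega=\dim_\C\ker(M-\omega I)$. Let
$i_\omega$ be the Morse index of the Hermitian form
\begin{equation}\label{Q}
 Q(u)=\int_0^{2\pi}\Big(|u'+J_2u|^2-|u|^2+\frac{\ip{Ku}{u}}{\rho}\Big)\dd t
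\end{equation}
on $H_\theta=\{u\in H^1([0,2\pi],\C^2):u(2\pi)=\omega u(0)\}$. By
\cite[p.~172]{Long}, this is the $\omega$-Maslov-type index of the fundamental
solution of \eqref{ham}. That fact serves only to match our statements with
those of \cite{LZ}.

\begin{theorem}\label{T:index}
Let $\alpha\ge\beta>0$ and $e\in[0,1)$.
\begin{enumerate}
\item Put $\alpha_k(\beta)=\sqrt{9\beta^2+4k^2}-k^2-1$. If $e=0$, then
$i_\omega$ is the number of $k\in\frac\theta{2\pi}+\Z$ with
$\alpha<\alpha_k(\beta)$, and $\nu_\omega$ is the number with
$\alpha=\alpha_k(\beta)$.
\item If $\alpha\ge3\beta$, then $i_\omega=\nu_\omega=0$ for all $\omega$, so
$M$ is hyperbolic.
\item If $\alpha>3\beta-1$, then $i_1=\nu_1=0$. If $\alpha<3\beta-1$, then
$i_1$ is odd. If $\alpha=3\beta-1$, then $i_1=0$ and $\nu_1=1$, except that
$\nu_1=3$ at $\alpha=\beta=\frac12$.
\item The index $i_\omega$ is non-increasing in $\alpha$ and non-decreasing in
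$\beta$. It tends to infinity with $3\beta-\alpha$.
\end{enumerate}
\end{theorem}

As in \cite{LZ}, we pass to the parameters
\[
 \ta=\alpha-\beta\ge0,\quad \tau=3\beta-\alpha-1,\qquad\text{so that}\qquad
 a=3+3\ta+2\tau,\quad b=-\tau .
\]
By Theorem \ref{T:index}(ii), only $\tau>-1$ remains. Fix $\ta$ and $e$. List
the values $\tau>-1$ for which $\omega=\ee^{\ii\theta}$ is a multiplier, each
repeated $\nu_\omega$ times, as
\[
 \tau_1(\theta)\le\tau_2(\theta)\le\cdots .
\]
We shall see that these \emph{bands} are continuous in $(\theta,\ta,e)$, and
even and $2\pi$-periodic in $\theta$. Placing them side by side gives the
\emph{dispersion curve}
\[
 \Lambda(0)=\tau_1(0),\qquad
 \Lambda(\phi)=\tau_j(\phi)\quad\text{for }(j-1)\pi<\phi\le j\pi .
\]
The whole diagram rests on the following statement.

\begin{theorem}\label{T:curve}
Let $\ta\ge0$ and $e\in[0,1)$. Then $\Lambda(0)=0$ and $\Lambda(\phi)\to\infty$
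as $\phi\to\infty$. The function $\Lambda$ is continuous, apart from possible
upward jumps at odd multiples of $\pi$. There is a $\phi_0\in[0,\pi]$ such that
$\Lambda$ is strictly decreasing on $[0,\phi_0]$ and strictly increasing on
$[\phi_0,\infty)$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.7,yscale=1.05]
\draw[->] (0,0)--(3.7,0) node[right]{$\phi$};
\draw[->] (0,-1.7)--(0,2.6) node[above]{$\tau$};
\draw[thick] (0,0) .. controls (0.25,-0.1) and (0.35,-1.45) .. (0.6,-1.45)
 .. controls (0.8,-1.45) and (0.85,-0.98) .. (1,-0.98);
\draw[thick] (1,-0.5) .. controls (1.3,-0.5) and (1.7,0.4) .. (2,0.8)
 .. controls (2.3,1.2) and (2.7,1.65) .. (3,1.65);
\draw[thick] (3,2.1) .. controls (3.2,2.1) and (3.35,2.3) .. (3.5,2.5);
\draw[dotted] (0,-1.45) node[left]{$\tau_*$}--(0.6,-1.45)--(0.6,0)
 node[above]{$\phi_0$};
\draw[dotted] (0,-0.98) node[left]{$\sigma_1^-$}--(1,-0.98)--(1,0)
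 node[above]{$\pi$};
\draw[dotted] (0,-0.5) node[left]{$\sigma_1^+$}--(1,-0.5);
\draw[dotted] (0,0.8) node[left]{$\gamma_1$}--(2,0.8)--(2,0)
 node[below]{$2\pi$};
\draw[dotted] (0,1.65) node[left]{$\sigma_2^-$}--(3,1.65);
\draw[dotted] (0,2.1) node[left]{$\sigma_2^+$}--(3,2.1)--(3,0)
 node[below]{$3\pi$};
\node[left] at (0,0) {$0$};
\end{tikzpicture}
\caption{A sketch of $\Lambda$ in a case where both stable intervals occur.}
\end{figure}

The thresholds of the diagram are the continuous functions of $(\ta,e)$ given by
\[
 \tau_*=\min_\theta\tau_1(\theta)=\Lambda(\phi_0),\qquad
 \gamma_n=\tau_{2n+1}(0),\qquad
 \sigma_n^-=\tau_{2n-1}(\pi),\qquad \sigma_n^+=\tau_{2n}(\pi).
\]
We write $\approx$ for conjugacy in the real symplectic group and $\dm$ for the
symplectic direct sum. The normal forms of \cite{Long} that we need are
\begin{gather*}
 D(\lambda)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
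 R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\\sin\theta&\cos\theta\end{pmatrix},
 \qquad N_1(\lambda,c)=\begin{pmatrix}\lambda&c\\0&\lambda\end{pmatrix},\\
 N_2(\ee^{\ii\theta},B)=\begin{pmatrix}R(\theta)&B\\0&R(\theta)\end{pmatrix},\qquad
 M_2(-1,c)=\begin{pmatrix}-1&1&c_1&0\\0&-1&c_2&c_2\\0&0&-1&0\\0&0&-1&-1\end{pmatrix}.
\end{gather*}
The form $N_2$ is called \emph{trivial} if $(B_{12}-B_{21})\sin\theta>0$.

\begin{theorem}\label{T:NH}
Let $\ta\ge0$, $e\in[0,1)$ and $-1<\tau<0$. Then $M$ is given by the following
table, in which $0<\theta_1<\pi$, $\ \pi<\theta_2,\theta_3<2\pi$ and
$\lambda<-1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|l}
 \B_h: & \tau<\tau_* & \text{hyperbolic}\\
 \B_k: & \tau_*<\tau<\sigma_1^- & R(\theta_1)\dm R(\theta_2),\quad 2\pi-\theta_2<\theta_1\\
 \B_s: & \sigma_1^-<\tau<\sigma_1^+ & D(\lambda)\dm R(\theta_2)\\
 \B_m: & \sigma_1^+<\tau & R(\theta_3)\dm R(\theta_2)\\ \hline
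 & \sigma_1^-<\sigma_1^+=\tau & N_1(-1,1)\dm R(\theta_2)\\
 & \tau_*<\tau=\sigma_1^-=\sigma_1^+ & -I_2\dm R(\theta_2)\\
 & \tau_*<\tau=\sigma_1^-<\sigma_1^+ & N_1(-1,-1)\dm R(\theta_2)\\
 & \tau=\tau_*<\sigma_1^- & N_2(\ee^{\ii\theta_1},B),\ \text{trivial}\\
 & \tau=\tau_*=\sigma_1^-<\sigma_1^+ & N_1(-1,1)\dm D(\lambda),\ \text{or }M_2(-1,c)\text{ with }c_2\ne0\\
 & \tau=\tau_*=\sigma_1^-=\sigma_1^+ & N_1(-1,1)\dm N_1(-1,1)
\end{array}
\]
The matrix $M$ is strongly stable in $\B_k$ and $\B_m$, and both regions are
non-empty. It is linearly but not strongly stable in the row containing $-I_2$.
It is linearly unstable in all other rows.
\end{theorem}

\begin{theorem}\label{T:surf}
In $\tau>-1$, the $1$-degenerate surfaces are the graphs $\Gamma_n$ of
$\gamma_n$ $(n\ge0)$. The $-1$-degenerate surfaces are the graphs $\Sigma_n^\pm$
of $\sigma_n^\pm$ $(n\ge1)$.
\begin{enumerate}
\item We have $0=\gamma_0\le\gamma_1$, with equality only for $\ta=0$, and
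\[
 \tau_*\le\sigma_1^-\le\sigma_1^+<\gamma_1<\sigma_2^-\le\sigma_2^+<\gamma_2<\cdots\to\infty .
\]
At $\tau=\gamma_n>0$ we have $\nu_1=2$. At $\tau=\sigma_n^\pm$ we have
$\nu_{-1}=1$ if $\sigma_n^-<\sigma_n^+$, and $\nu_{-1}=2$ otherwise.
\item The functions $\gamma_n$ are real analytic in $(\ta,e)$. The functions
$\sigma_n^\pm$ are piecewise real analytic in $e$.
\item At $e=0$, the surface $\Gamma_n$ starts from the curve
$\alpha=\alpha_n(\beta)$, and $\Sigma_n^\pm$ from $\alpha=\alpha_{n-1/2}(\beta)$.
All $\Gamma_n$, and all $\Sigma_n^\pm$ with $n\ge2$, are perpendicular to the
plane $e=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:EH}
Let $\ta\ge0$, $e\in[0,1)$ and $\tau>0$. Choose $n\ge0$ with
$\gamma_n<\tau\le\gamma_{n+1}$, and write $\sigma^\pm=\sigma_{n+1}^\pm$. Then
$i_1=2n+1$ and $M\approx M'\dm D(\lambda)$ with $\lambda>1$, where
\[
\renewcommand{\arraystretch}{1.2}
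\begin{array}{l|ccc|l}
 & \nu_1 & i_{-1} & \nu_{-1} & M'\\ \hline
 \gamma_n<\tau<\sigma^- & 0 & 2n & 0 & R(\theta),\ 0<\theta<\pi\\
 \tau=\sigma^-=\sigma^+ & 0 & 2n & 2 & -I_2\\
 \tau=\sigma^-<\sigma^+ & 0 & 2n & 1 & N_1(-1,-1)\\
 \sigma^-<\tau<\sigma^+ & 0 & 2n+1 & 0 & D(\lambda'),\ \lambda'<-1\\
 \sigma^-<\sigma^+=\tau & 0 & 2n+1 & 1 & N_1(-1,1)\\
 \sigma^+<\tau<\gamma_{n+1} & 0 & 2n+2 & 0 & R(\theta),\ \pi<\theta<2\pi\\
 \tau=\gamma_{n+1} & 2 & 2n+2 & 0 & I_2
\end{array}
\]
\end{theorem}

\begin{remark}
Apart from Theorem \ref{T:curve}, these are the results stated in Section 1 of
\cite{LZ}. There $\tau,\tau_*,\sigma_1^-,\sigma_1^+$ are called
$\tilde\beta,\tilde\beta_k,\tilde\beta_s,\tilde\beta_m$, and $D(\pm2)$ represent
the hyperbolic blocks. We number the surfaces as the index formulas of
\cite[Theorem 1.8]{LZ} require. Two printed statements need correction.
\begin{enumerate}[label=(\alph*)]
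\item In \cite[Theorem 1.6]{LZ}, the block in item (i) should be $N_1(-1,1)$,
and the inequality in item (v) should be strict. The proof given there agrees
with this.
\item In \cite[Theorem 1.7]{LZ}, the surfaces $\Sigma_1^\pm$ and $\Gamma_1$ are
placed strictly above $\Gamma_0$. This fails at $\ta=0$, where
$\sigma_1^+<\gamma_1=0$ and $\nu_1=3$ on $\Gamma_1$. Indeed $\B_m$ exists only
because $\sigma_1^+$ can be negative.
\end{enumerate}
Hu and Wu \cite[Theorem B]{HW} show further that $\nu_{-1}\le1$ when $e>0$, so
the rows with $\sigma_n^-=\sigma_n^+$ occur only at $e=0$. We do not use this.
\end{remark}

The proof has three steps. Two Fourier arguments settle the periodic problem
$\theta=0$. Counting the roots of a quadratic polynomial then gives Theorem
\ref{T:curve}. Finally, Green's identity converts the rise or fall of a band into
the sign in a normal form. The stability regions are obtained at fixed $e$,
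without continuation from the circular case. We need no splitting numbers,
iteration formulas or infinite determinants, and no earlier result on the Kepler,
Lagrange or Euler orbits.

Several ingredients are borrowed, although we prove them here. The monotonicity
obtained from a positive reference form is the idea of \cite{HLS}. The positivity
behind \eqref{ground} is in \cite{ZL}, and the identity appears in \cite{WZ}. The
evenness of $\nu_1$ goes back to \cite{MSS}. Lemmas \ref{L:split} and
\ref{L:parity} are close to results of \cite{HW}, where the frequency splitting,
its sign and the order of vanishing are established in greater generality.
Unfolding bands is classical for Hill's equation \cite{Eas}. Reading Krein
signatures from eigenvalue curves is the graphical method described in \cite{KM}.
The contribution of this paper is Theorem \ref{T:curve} and its use, together with
the short proofs of Lemma \ref{L:bessel} and Theorem \ref{T:nonconvex}.

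Section \ref{S:red} contains the preliminaries and the reduction. Sections
\ref{S:circ} and \ref{S:index} treat the circular orbits and the general
properties of the indices. The dispersion curve and the degenerate surfaces are
studied in Section \ref{S:curve}, the normal forms in Section \ref{S:normal}, and
the non-convex configurations in Section \ref{S:nonconvex}.

\section{Reduction of the Linearized Hamiltonian System}\label{S:red}

\subsection{Preliminaries}

Inner products are linear in the first variable. With $\xi=(p,u)$ and $u=(x,y)$,
the system \eqref{ham} reads
\begin{equation}\label{ode}
 p=u'+J_2u,\qquad u''+2J_2u'=Ku/\rho .
\end{equation}
The form $Q$ on $H_\theta$ belongs to the self-adjoint operator
$-\partial_t^2-2J_2\partial_t+K/\rho$. Its eigenvalues
$E_1\le E_2\le\cdots$ tend to infinity; $i_\omega$ of them are negative and
$\nu_\omega$ are zero. The substitution $u=\ee^{\ii\theta t/2\pi}w$ moves the
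forms to a fixed space, so by the min--max principle each $E_j$ is continuous in
$(\theta,a,b,e)$. Complex conjugation shows that $E_j$ is even in $\theta$.

Since $M$ is symplectic, there is a real monic quadratic polynomial $P$ with
\[
 \det(M-\omega I)=\omega^2P(\omega+\omega^{-1})\qquad(\omega\ne0).
\]
Put $\Omega(v,w)=\ip{v}{Jw}$. The form $\ii\Omega$ is Hermitian, and
$\ii\Omega(\xi,\xi)=2\im\ip{p}{u}$. We use the following standard linear algebra;
see \cite[Chapter 1]{Long} and \cite[Chapter I]{Eke}.
\begin{enumerate}[label=(A\arabic*)]
\item If $P$ has distinct real roots, then $M\approx M'\dm M''$, and the traces
of $M',M''\in\Sp(2)$ are these roots. Every element of $\Sp(2)$ is conjugate to
some $D(\lambda)$, $R(\theta)$ or $N_1(\pm1,\pm1)$.
\item The form $\ii\Omega$ is nondegenerate on the generalized eigenspace of a
multiplier $\ee^{\ii\theta}\ne\pm1$ on the unit circle. If it is positive there,
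the corresponding summand of $M$ is a sum of copies of $R(\theta)$. If all
multipliers are of this kind or conjugate to one, then $M$ is strongly stable
(Krein's theorem).
\item If $\ee^{\ii\theta}$, $0<\theta<\pi$, is a double multiplier with only one
eigenvector, then $M\approx N_2(\ee^{\ii\theta},B)$ for some $B$. If $M$ is a
single Jordan block with eigenvalue $-1$, then $M\approx M_2(-1,c)$ with
$c_2\ne0$.
\end{enumerate}

\subsection{The limit of zero mass}

\begin{proof}[Proof of Theorem \ref{T:red}]
Put $q=\zeta w$ in \eqref{newton}, and use the true anomaly of $\zeta$ as time.
The Kepler relations $|\zeta|^2\dot t=h$ and $|\zeta|=h^2/(\mu\rho)$ give the
usual equations in pulsating coordinates,
\[
 w_i''+2J_2w_i'=\frac1\rho\Big(w_i+\frac1{\mu m_i}\frac{\partial U}{\partial q_i}(w)\Big).
\]
Linearize at $w=z$ and put $u_i=\sqrt{m_i}\,\delta w_i$. We obtain \eqref{ode} in
$\R^8$, with $K$ replaced by the symmetric matrix $\mathcal K$ with blocks
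\[
 \mathcal K_{ii}=I_2+\frac1\mu\sum_{j\ne i}m_jH_{ij},\qquad
 \mathcal K_{ij}=-\frac{\sqrt{m_im_j}}{\mu}H_{ij},\qquad
 H_{ij}=\frac{3n_{ij}n_{ij}^T-I_2}{|z_i-z_j|^3}.
\]
Here $n_{ij}$ is the unit vector along $z_i-z_j$. Orthogonal changes of $u$ that
commute with $J_2$ are symplectic, so it suffices to decompose $\mathcal K$ into
planes invariant under $J_2$.

As $m_4\to0$, we have $\mu\to1$ and $\mathcal K_{i4}\to0$ for $i\le3$. The last
diagonal block tends to
\begin{equation}\label{K4}
 I_2+\sum_{i=1}^3m_i\frac{3n_{i4}n_{i4}^T-I_2}{|z_i-z^*|^3}.
\end{equation}
For $n=(\cos\psi,\sin\psi)$ we have
$3nn^T-I_2=\frac12I_2+\frac32\left(\begin{smallmatrix}\cos2\psi&\sin2\psi\\
\sin2\psi&-\cos2\psi\end{smallmatrix}\right)$. So \eqref{K4} has the eigenvalues
$1+\alpha\pm3\beta$, and a rotation diagonalizes it.

The remaining $6\times6$ block $\mathcal K'$ is that of the three primaries. It
is the identity on the translations, which we remove. By the homogeneity and
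rotation invariance of $U$, the vectors $(\sqrt{m_i}z_i)$ and
$(\sqrt{m_i}J_2z_i)$ have the eigenvalues $3$ and $0$. They span the Kepler part.
For distinct $i,j,k\le3$ we have $\tr H_{ij}=1$, $\tr H_{ij}^2=5$ and
$\tr H_{ij}H_{ik}=-\frac74$. Hence $\tr(\mathcal K'-I)=2$ and
$\tr(\mathcal K'-I)^2=10-\beta_L/2$. The eigenvalues on the remaining orthogonal
plane are therefore $\frac12(3\pm\sqrt{9-\beta_L})$.
\end{proof}

\section{The Circular Orbits}\label{S:circ}

On functions $\ee^{\ii kt}c$ with $c\in\C^2$, the operator
$-\partial_t^2-2J_2\partial_t$ acts by the matrix
\[
 L_k=\begin{pmatrix}k^2&2\ii k\\-2\ii k&k^2\end{pmatrix},
 \qquad\text{with eigenvalues }k^2\pm2k .
\]

\begin{proof}[Proof of Theorem \ref{T:index}(i)]
For $e=0$ the operator is the direct sum of the matrices $L_k+K$ with
$k\in\frac\theta{2\pi}+\Z$. Each has a positive first entry, and
\[
 \det(L_k+K)=(k^2+a)(k^2+b)-4k^2=(k^2+1+\alpha)^2-9\beta^2-4k^2
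\]
has the sign of $\alpha-\alpha_k(\beta)$.
\end{proof}

These counts are easily made explicit. If $b<0$, the determinant has one positive
zero $k=\kappa$, and it is negative exactly for $|k|<\kappa$. So $i_1=2n+1$ for
$n<\kappa\le n+1$, and $i_{-1}=2n$ for $n-\frac12<\kappa\le n+\frac12$. If
$b\ge0$, the determinant is at least $k^2(k^2+2\alpha-2)$, which is positive for
$|k|\ge\frac32$. Then only $k=\pm\frac12$ can contribute to $i_{-1}$ and
$\nu_{-1}$.

\section{The $\omega$-Indices and the Hyperbolic Region}\label{S:index}

\subsection{Positivity and monotonicity}

Put $v=R(t)u$, so that $|v'|=|u'+J_2u|$. Since $\rho''=1-\rho$, an integration by
parts gives, on every $H_\theta$,
\begin{equation}\label{ground}
 Q(u)=\int_0^{2\pi}\Big(\rho^2\big|(v/\rho)'\big|^2
 +\frac{(a-1)|x|^2+(b-1)|y|^2}{\rho}\Big)\dd t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:index}(ii) and (iv)]
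In (ii) we have $a>1$ and $b\ge1$, so $Q\ge0$. If $Q(u)=0$, then $x=0$ and
$u=\rho R(-t)c$ with $c$ constant. This forces $c=0$.

For (iv), note that $Q$ increases with $\alpha$. It is affine in $\beta$, and
nonnegative at $\beta=0$ by \eqref{ground}. So an inequality $Q(u)<0$ persists
when $\beta$ increases. Finally, for $b<0$ we have
$Q(0,y)\le\int(|y'|^2+\frac b2|y|^2)\dd t$. This is negative definite on any given
finite-dimensional space of test functions once $-b$ is large.
\end{proof}

\subsection{The periodic problem}

We write $f_k$ for the Fourier coefficients of a periodic function $f$.

\begin{lemma}\label{L:bessel}
Let $\ta\ge0$ and $\theta=0$. If $-1<\tau<0$, then $Q$ is positive definite. If
$\tau=0$, then $Q\ge0$, with $\nu_1=1$ for $\ta>0$ and $\nu_1=3$ for $\ta=0$.
\end{lemma}

\begin{proof}
The two functions $\sqrt\rho\,\ee^{\pm\ii t}$ are orthonormal for $\dd t/2\pi$.
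Bessel's inequality for $f/\sqrt\rho$ gives
\begin{equation}\label{bessel}
 \frac1{2\pi}\int_0^{2\pi}\frac{|f|^2}{\rho}\dd t\ge|f_1|^2+|f_{-1}|^2,
\end{equation}
with equality exactly when $f=\rho(f_1\ee^{\ii t}+f_{-1}\ee^{-\ii t})$. Since
$a,b\ge0$, it follows that
\[
 \frac{Q(u)}{2\pi}\ge\sum_{|k|\ne1}\ip{L_ku_k}{u_k}
 +\sum_{|k|=1}\ip{(L_k+K)u_k}{u_k}.
\]
Now $L_k\ge0$ for integers $k\ne\pm1$, and
\[
 \det(L_{\pm1}+K)=(1+a)(1+b)-4=3\ta(1+b)+2b(1-b)\ge0 .
\]
So $Q\ge0$.

Suppose $Q(u)=0$. If $(a,b)\ne(3,0)$, the determinant is positive, so
$u_{\pm1}=0$. Equality in \eqref{bessel} then gives $x=0$, and also $y=0$ if
$b>0$. If $b=0$, it remains that $Q(0,y)=\int|y'|^2$, which vanishes for constant
$y$. If $(a,b)=(3,0)$, equality holds exactly when
$x=\rho(x_1\ee^{\ii t}+x_{-1}\ee^{-\ii t})$ and $y_k=2\ii x_k/k$ for all $k\ne0$.
The free parameters are $x_1$, $x_{-1}$ and $y_0$.
\end{proof}

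\begin{lemma}\label{L:split}
If $b<0<a$, then $\nu_1$ is even. If moreover $\nu_1=2$, then the real kernel of
$M-I$ is a symplectic plane.
\end{lemma}

\begin{proof}
Let $u=\rho g$ be a periodic solution of \eqref{ode}. Then $Kg=u''+2J_2u'$ has
mean zero, so $g_0=0$. Split $g=g_++g_-$ into positive and negative frequencies,
and put $u_\pm=\rho g_\pm$. The function $u_+$ has only frequencies $\ge0$. Hence
$u_+''+2J_2u_+'-Kg_+$ has only positive frequencies, and its counterpart for
$u_-$ has only negative ones. Their sum is zero, so $u_+$ and $u_-$ are both
solutions. Conjugation exchanges the two kinds of solution, so $\nu_1$ is even.

For the second claim it suffices to show that the constant $\im\ip{p}{u}$ is
positive when $0\ne u=u_+$. Write $u=\rho(f,h)$ and $q=y'+2x$. Then $q'=bh$, and
\[
 \frac{\im\ip{p}{u}}{\rho}=\frac{\im(x'\bar x+q\bar y)}{\rho}
 =\rho\im(f'\bar f)+\im(q\bar h).
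\]
The mean of the right-hand side is
\[
 \sum_{k\ge1}\Big(k|f_k|^2+e\big(k+\tfrac12\big)\re(f_k\bar f_{k+1})-\frac bk|h_k|^2\Big)
 \ge\sum_{k\ge1}\Big((1-e)k|f_k|^2-\frac bk|h_k|^2\Big)>0,
\]
where we used $2|f_kf_{k+1}|\le|f_k|^2+|f_{k+1}|^2$.
\end{proof}

\section{The Dispersion Curve and the Degenerate Surfaces}\label{S:curve}

\subsection{The bands}

Fix $\ta\ge0$ and $e\in[0,1)$, and indicate the dependence on $\tau$ by a
subscript. Then
\[
 Q_\tau=Q_{\tau_0}-(\tau-\tau_0)V,\qquad
 V(u,\tilde u)=\int_0^{2\pi}\frac{y\bar{\tilde y}-2x\bar{\tilde x}}{\rho}\dd t .
\]

\begin{lemma}\label{L:bands}
The bands $\tau_j(\theta)$ exist for all $j\ge1$ and tend to infinity with $j$.
They are continuous in $(\theta,\ta,e)$, and even and $2\pi$-periodic in
$\theta$. For $\tau>-1$, the form $V$ is positive definite on $\ker Q_\tau$, and
\begin{equation}\label{count}
 i_\omega=\#\{j:\tau_j(\theta)<\tau\},\qquad
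 \nu_\omega=\#\{j:\tau_j(\theta)=\tau\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$. The form $Q_{\tau_0}$ is positive definite for all $\tau_0>-1$
close to $-1$. For $\omega=1$ this is Lemma \ref{L:bessel}. For $\omega\ne1$ it
follows by continuity, since \eqref{ground} shows that $Q_{-1}$ is positive
definite.

Consequently, if $\tau>-1$, $u\ne0$ and $Q_\tau(u)\le0$, then $V(u,u)>0$. So
$Q(u)<0$ at every larger parameter. By the min--max principle, $E_j\le0$ at one
parameter implies $E_j<0$ at all larger ones. Also $E_j>0$ near $\tau=-1$, and
$E_j<0$ for large $\tau$ by Theorem \ref{T:index}(iv). Thus $E_j$ has exactly one
zero $\tau_j(\theta)>-1$, where it changes sign. This gives \eqref{count}. The
zero inherits continuity and symmetry from $E_j$. It tends to infinity with $j$
because $i_\omega$ is finite.
\end{proof}

Lemmas \ref{L:bessel} and \ref{L:split} now give
\begin{equation}\label{pairs}
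 0=\tau_1(0)\le\tau_2(0)=\tau_3(0)\le\tau_4(0)=\tau_5(0)\le\cdots,
\end{equation}
with $\tau_2(0)=0$ exactly when $\ta=0$. In particular $i_1$ is odd for $\tau>0$.
Together with Lemma \ref{L:bessel} and Theorem \ref{T:index}(ii), this proves
Theorem \ref{T:index}(iii).

Take a solution at the parameter $\tau$ with initial vector $v\in\C^4$, and a
solution at $\tau_0$ with initial vector $w$. Write $V(v,w)$ for the value of $V$
on these two solutions. Differentiating $\Omega$ along them gives Green's identity
\begin{equation}\label{green}
 \Omega(M_\tau v,M_{\tau_0}w)-\Omega(v,w)=(\tau-\tau_0)V(v,w).
\end{equation}

\begin{lemma}\label{L:parity}
At each $\tau>-1$, the function $\tau\mapsto P_\tau(2\cos\theta)$ vanishes to
order exactly $\nu_\omega$. Where it is nonzero, its sign is $(-1)^{i_\omega}$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_\nu$ be a basis of $W=\ker(M_{\tau_0}-\omega I)$. By
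\eqref{green},
\[
 \Omega\big((M_\tau-\omega I)v,w_l\big)=\omega(\tau-\tau_0)V(v,w_l).
\]
Use the functionals $\Omega(\cdot,w_l)$ as the first $\nu$ coordinates on the
target space, and divide the first $\nu$ rows of $M_\tau-\omega I$ by
$\omega(\tau-\tau_0)$. At $\tau_0$ these rows become $V(\cdot,w_l)$, while the
other rows have the common kernel $W$. As $V$ is definite on $W$, the resulting
matrix is invertible. So the order of vanishing is $\nu$.

By \eqref{count}, it remains to show that $P(2\cos\theta)>0$ when $Q$ is positive
definite. The pairs $(a,b)$ with $Q$ positive definite form a convex set, on which
$P(2\cos\theta)\ne0$. This set contains $(2,2)$ by \eqref{ground}. There both
components of $R(t)u$ solve the same real equation $f''=(2/\rho-1)f$, so $P$ is
the square of a real polynomial.
\end{proof}

\subsection{The shape of the curve}

\begin{proof}[Proof of Theorem \ref{T:curve}]
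The value $\Lambda(0)$ and the continuity assertions follow from Lemma
\ref{L:bands} and \eqref{pairs}.

Call $(j,\theta)$ a \emph{crossing} of the level $\tau$ if $0<\theta<\pi$ and
$\tau_j(\theta)=\tau$. Geometric multiplicity is at most algebraic multiplicity.
So the number of crossings is at most the number of roots of $P_\tau$ in $(-2,2)$,
counted with multiplicity. In particular, \emph{no level has more than two
crossings}.

Discard the levels $\tau_j(0)$ and $\tau_j(\pi)$, and the values of the bands at
their strict local extrema. These form a countable set. At any other level
$\tau$, a band passes from one side of $\tau$ to the other at each crossing. We
claim that
\[
 S=\{\phi\ge0:\Lambda(\phi)<\tau\}
\]
is an interval.

Let $\tau<0$. All bands start above $\tau$ at $\theta=0$, and if one band has a
crossing, then so do all lower bands. There are only four possibilities: no
crossing, one crossing of $\tau_1$, two crossings of $\tau_1$, or one crossing
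each of $\tau_1$ and $\tau_2$. Correspondingly, $S$ is empty or has the form
$(\theta_1,\pi]$, $(\theta_1,\theta_2)$ or $(\theta_1,2\pi-\theta_2)$.

Let $\tau>0$. Then $m=i_1$ is odd, so $P_\tau(2)<0$ by Lemma \ref{L:parity}. One
root of $P_\tau$ exceeds $2$, and \emph{there is at most one crossing}. We have
$\tau_m(0)<\tau<\tau_{m+1}(0)$. A crossing of a band $j<m$ would force a second
one of $\tau_m$, and a crossing of a band $j>m+1$ would force one of
$\tau_{m+1}$. So only $\tau_m$ or $\tau_{m+1}$ can cross, at a single point
$\theta_1$. As $m$ is odd, $\Lambda$ runs through $\tau_m$ from $\theta=0$ to
$\pi$, and then through $\tau_{m+1}$ from $\pi$ back to $0$. Thus $S$ is one of
$[0,(m-1)\pi+\theta_1)$, $[0,m\pi]$ and $[0,(m+1)\pi-\theta_1)$. This proves the
claim.

The remaining levels are dense, so the claim gives
\[
 \Lambda(\phi_2)\le\max\{\Lambda(\phi_1),\Lambda(\phi_3)\}
 \qquad\text{for }\phi_1<\phi_2<\phi_3 .
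\]
Since $\tau_1\le\tau_j$, the minimum of $\Lambda$ is attained at some
$\phi_0\in[0,\pi]$. Hence $\Lambda$ is non-increasing before $\phi_0$ and
non-decreasing after it. The monotonicity is strict, because no level has
infinitely many crossings. Finally $\Lambda\to\infty$, because
$\tau_j(0)\to\infty$.
\end{proof}

\subsection{The degenerate surfaces}

\begin{proof}[Proof of Theorem \ref{T:surf}]
(i) We have $\gamma_n=\Lambda(2n\pi)$, and $\sigma_n^-$, $\sigma_n^+$ are the left
and right limits of $\Lambda$ at $(2n-1)\pi$. Apply Theorem \ref{T:curve},
\eqref{count} and \eqref{pairs}.

(ii) The coefficients of $P_\tau$ are real analytic in $(\tau,\ta,e)$ for
$|e|<1$. The shift $t\mapsto t+\pi$ changes the sign of $e$ and conjugates $M$, so
the bands extend evenly to $|e|<1$. At $\tau=0$ the constant $(0,1)$ solves
\eqref{ode}, so $F=P_\tau(2)/\tau$ is analytic. By Lemma \ref{L:parity} and (i),
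each $\gamma_n$ with $n\ge1$ is a zero of $F$ of order exactly two. The implicit
function theorem, applied to $\partial_\tau F$, shows that $\gamma_n$ is analytic.

Where $\sigma_n^-<\sigma_n^+$, both are simple zeros of $P_\tau(-2)$, hence
analytic. Where they coincide, the zero is double. The Weierstrass preparation
theorem then shows that $\sigma_n^++\sigma_n^-$ and $(\sigma_n^+-\sigma_n^-)^2$
are analytic nearby. A nonnegative analytic function of the single variable $e$
is locally the square of an analytic function. So $\sigma_n^\pm$ are piecewise
analytic.

(iii) At $e=0$, compare \eqref{count} with the counts of Section \ref{S:circ}.
This gives the frequency $k=n$ at $\gamma_n$, and $k=n-\frac12$ at
$\sigma_n^\pm$.

Let $\tau(e)$ be one of these functions, with $k\ge1$. Choose
$u^e\in\ker Q_{\tau(e)}$ with an initial vector of norm one. Every sequence
$e\to0$ has a subsequence along which $u^e$ converges to a nonzero element $u^0$
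of the kernel at $e=0$. Pair the equation for $u^e$ with $u^0$ and the equation
for $u^0$ with $u^e$, and subtract:
\[
 (\tau(e)-\tau(0))\,V(u^e,u^0)
 =-e\int_0^{2\pi}\frac{\cos t}{\rho}\ip{K_{\tau(0)}u^e}{u^0}\dd t .
\]
Here $V(u^e,u^0)$ has a positive limit. The function $u^0$ has the frequencies
$\pm k$, apart from a possible constant in $\ker K_{\tau(0)}$. So
$\ip{K_{\tau(0)}u^0}{u^0}$ has only the frequencies $0$ and $\pm2k$, and it is
orthogonal to $\cos t$. Therefore $\tau(e)-\tau(0)=o(e)$. For $\gamma_0=0$ there
is nothing to prove.
\end{proof}

\section{Stability in the Non-Hyperbolic and Elliptic-Hyperbolic Regions}
\label{S:normal}

\subsection{Signs from the bands}

\begin{lemma}\label{L:sign}
Let $\omega=\ee^{\ii\theta}$ be a multiplier at the parameter $\tau_0>-1$, and put
$N=\bar\omega M_{\tau_0}-I$. Suppose that every band with $\tau_j(\theta)=\tau_0$
satisfies $\tau_j(\theta+\epsilon)\ge\tau_0$ for small $\epsilon>0$. Then
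\[
 \ii\Omega(w,w)\ge0\quad\text{on }\ker N,\qquad
 \Omega(Nw,w)\ge0\quad\text{on }\ker N^2 .
\]
If all these bands satisfy the opposite inequality, both signs are reversed.
\end{lemma}

\begin{proof}
Put $\eta=\ee^{\ii\epsilon}$. For each of these bands, choose a unit eigenvector
$v_j^\epsilon$ of $M_{\tau_j(\theta+\epsilon)}$ with eigenvalue $\omega\eta$. We
may take them pairwise $V$-orthogonal. For different parameters this is automatic
by \eqref{green}, and for equal parameters it is possible by Lemma
\ref{L:bands}. Along a sequence $\epsilon\to0^+$, they converge to a
$V$-orthogonal basis $(v_j)$ of $\ker N$.

Fix $j$, and write $v=v_j^\epsilon$ and
$\delta=\tau_j(\theta+\epsilon)-\tau_0\ge0$. For $w\in\ker N^2$, the identity
\eqref{green} becomes
\begin{equation}\label{chain}
 (\eta-1)\Omega(v,w)+\eta\,\Omega(v,Nw)=\delta\,V(v,w).
\end{equation}
Taking $w=v_j$ shows that $\delta/\epsilon$ has a limit $c_j\ge0$. Then
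$\ii\Omega(v_j,w)=c_jV(v_j,w)$ for all $w\in\ker N$. This proves the first
inequality.

For the second, multiply \eqref{chain} by $1-\bar\eta$, and use \eqref{chain} for
$Nw$ to eliminate $\Omega(v,Nw)$. The result is
\[
 |\eta-1|^2\,\Omega(v,w)=\delta\big(V(v,Nw)+O(\epsilon)\big).
\]
So either $V(v_j,Nw)=0$ or $\Omega(v_j,w)/V(v_j,Nw)\ge0$. Expanding $Nw$ in the
basis $(v_j)$, we obtain
\[
 \Omega(Nw,w)=\sum_j\frac{\overline{V(v_j,Nw)}\;\Omega(v_j,w)}{V(v_j,v_j)}\ge0 .
\]
The case $\delta\le0$ is the same.
\end{proof}

For $N_1(-1,c)$ and $w=(0,1)$ we have $\Omega(Nw,w)=c$. Thus such a block has
$c=1$ where its band has a local minimum, and $c=-1$ where it has a local maximum.

\subsection{Above the minimum of the curve}

If $\tau_*<\tau<0$, then $\tau=\Lambda(\phi_-)$ for a unique
$\phi_-\in(0,\phi_0)$. On the increasing part of the curve, each $\tau>\tau_*$
falls under exactly one of the three cases below.

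\begin{proposition}\label{P:forms}
Let $\tau>\tau_*$ and $\tau\ne0$. Then $M\approx M'\dm M''$, where
$M''=R(2\pi-\phi_-)$ if $\tau<0$, and $M''=D(\lambda)$ with $\lambda>1$ if
$\tau>0$. The block $M'$ is as follows.
\begin{enumerate}[label=(\alph*)]
\item If $\tau=\Lambda(\phi_+)$ with $\phi_+>\phi_0$ and $\phi_+\notin\pi\Z$,
then $M'=R(\phi_+)$.
\item If $\sigma_n^-<\tau<\sigma_n^+$, then $M'=D(\lambda')$ with $\lambda'<-1$.
At the lower and upper endpoints, $M'$ is $N_1(-1,-1)$ and $N_1(-1,1)$
respectively. If the endpoints coincide, then $M'=-I_2$ there.
\item If $\tau=\gamma_n$, then $M'=I_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (b) we already know one root $s''$ of $P$. If $\tau<0$, it is
$2\cos\phi_-$. If $\tau>0$, then $P(2)<0$ and there is a root $s''>2$. In the
first case the band $\tau_1(\theta)=\Lambda(-\theta)$ is increasing near
$\theta=-\phi_-$. So when $s''$ is a simple root, (A1), (A2) and Lemma
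\ref{L:sign} give the stated block $M''$.

(a) The number $2\cos\phi_+$ is a root of $P$, and the band that agrees with
$\Lambda$ near $\phi_+$ is increasing there. If $2\cos\phi_+\ne s''$, then Lemma
\ref{L:sign} and (A2) give $M'=R(\phi_+)$. Otherwise $\tau<0$, so $\phi_+<2\pi$
and hence $\phi_+=2\pi-\phi_-$. Both $\tau_1$ and $\tau_2$ then increase through
the level $\tau$ at $\phi_+$. So $\ii\Omega$ is positive on the two-dimensional
eigenspace, and $M\approx R(\phi_+)\dm R(\phi_+)$, as claimed.

(b) Strictly between the endpoints, $i_{-1}=2n-1$ and $\nu_{-1}=0$. So $P(-2)<0$
by Lemma \ref{L:parity}, and the second root is less than $-2$. At an endpoint the
second root is $-2$. If the endpoints coincide, then $\nu_{-1}=2$ and $M'=-I_2$.
Otherwise $\nu_{-1}=1$ and $M'=N_1(-1,\pm1)$. By Theorem \ref{T:curve}, the band
$\tau_{2n}$ has a local minimum at $\pi$. The band $\tau_{2n-1}$ has a local
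maximum there if $\sigma_n^->\tau_*$. Lemma \ref{L:sign} fixes the signs.

(c) Here $\nu_1=2$, so Lemma \ref{L:split} gives $M\approx I_2\dm M''$ with
$\tr M''\ne2$. At slightly larger parameters, (a) shows that one root of $P$
exceeds $2$, while the other tends to $2$ as $\tau\downarrow\gamma_n$. Hence
$\tr M''>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:EH}]
The indices and nullities follow from \eqref{count} and Theorem \ref{T:surf}(i).
The normal forms are those of Proposition \ref{P:forms}. In the first row
$2n\pi<\phi_+<(2n+1)\pi$, and in the sixth $(2n+1)\pi<\phi_+<(2n+2)\pi$.
\end{proof}

\subsection{The boundary of the hyperbolic region}

\begin{proof}[Proof of Theorem \ref{T:NH}]
No band meets a level $\tau<\tau_*$, so there $M$ is hyperbolic. All rows with
$\tau>\tau_*$ follow from Proposition \ref{P:forms}, with $\theta_2=2\pi-\phi_-$.
Indeed $\phi_-<\phi_+<\pi$ in $\B_k$, and $\pi<\phi_+<2\pi$ in $\B_m$.

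It remains to treat $\tau=\tau_*<0$. We find the roots of $P$ by letting
$\tau\downarrow\tau_*$ in Proposition \ref{P:forms}. Every band through the level
$\tau_*$ has a minimum there, so Lemma \ref{L:sign} gives $\Omega(Nw,w)\ge0$ on
$\ker N^2$.

Suppose $\tau_*<\sigma_1^-$. Then $0<\phi_0<\pi$ and $\phi_\pm\to\phi_0$, so
$\omega=\ee^{\ii\phi_0}$ is a double multiplier. We have $\nu_\omega=1$, because
$\tau_2\ge\sigma_1^+>\tau_*$. By (A3), we may assume $M=N_2(\omega,B)$. Put
$f=(1,-\ii)$, so that $R(\phi_0)f=\omega f$, and take a generalized eigenvector
$w=(g,f)$. Then $Nw$ is a nonzero multiple of $(f,0)$, so $h=\Omega(Nw,w)$ is
nonzero, hence positive. A direct computation gives
\[
 -\omega h=\ip{Bf}{f}=B_{11}+B_{22}+\ii(B_{21}-B_{12}).
\]
Thus $B_{12}-B_{21}=h\sin\phi_0$, and $N_2(\omega,B)$ is trivial.

Suppose $\tau_*=\sigma_1^-<\sigma_1^+$. Then $\phi_0=\pi$ and $\nu_{-1}=1$. One
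root of $P$ is $-2$, and the other is at most $-2$. If the roots differ, then
$M\approx N_1(-1,1)\dm D(\lambda)$. If they agree, then $M$ is a single Jordan
block and (A3) applies.

Suppose $\tau_*=\sigma_1^-=\sigma_1^+$. Then $\phi_\pm\to\pi$, so $-1$ is the only
multiplier, and $\nu_{-1}=2$. The plane $\ker(M+I)$ is not symplectic, since
otherwise its symplectic complement would contain another eigenvector. So it is
Lagrangian. In an adapted symplectic basis,
$M=\left(\begin{smallmatrix}-I_2&C\\0&-I_2\end{smallmatrix}\right)$ with $C$
symmetric and invertible. For $w=(0,f)$ we have $\Omega(Nw,w)=\ip{Cf}{f}$. So $C$
is positive definite, and a change of basis makes it $I_2$. This is
$N_1(-1,1)\dm N_1(-1,1)$.

The stability assertions follow from the normal forms and (A2). The block $-I_2$
is not strongly stable, being a limit of hyperbolic blocks. The region $\B_m$ is
non-empty for each $e$, because $\sigma_1^+<\gamma_1=0$ at $\ta=0$; by continuity
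it also contains points with $\ta>0$. For $\B_k$, take $e=0$, $a+b=37/10$ and
$ab=1/50$. The determinant of Section \ref{S:circ} then vanishes at $k^2=1/10$ and
$k^2=1/5$. So $i_{-1}=\nu_{-1}=0$, and there are four distinct multipliers on the
unit circle. This point lies in $\B_k$.
\end{proof}

On the remaining plane $\tau=0$, the matrix $M$ is never linearly stable. Indeed
$\nu_1$ is odd by Lemma \ref{L:bessel}, while the algebraic multiplicity of the
multiplier $1$ is even.

\section{The Non-Convex Configurations}\label{S:nonconvex}

\begin{proof}[Proof of Theorem \ref{T:nonconvex}]
(i) By Theorem \ref{T:EH}, it suffices to show that $b<0$. Choose orthonormal
coordinates with
\[
 z^*-z_3=(s,0),\quad z_3-z_1=(\cos\psi_1,\sin\psi_1),\quad
 z_3-z_2=(\cos\psi_2,-\sin\psi_2),
\]
where $s>0$, $\psi_1,\psi_2>0$ and $\psi_1+\psi_2=\pi/3$. Put $r_i=|z^*-z_i|$ and
$w_i=m_i(1-r_i^{-3})$. For $i=1,2$ we have $r_i^2=1+s^2+2s\cos\psi_i>1$. Hence
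$w_i>0$ and
\[
 r_i^5-r_i^2>r_i^3-1\ge\tfrac32(r_i^2-1)>3s\cos\psi_i .
\]
The central configuration equation for $z^*$ is $\sum_{i=1}^3w_i(z^*-z_i)=0$. Its
two components are
\[
 s\sum_{i=1}^3w_i=-\sum_{i=1}^2w_i\cos\psi_i,\qquad
 w_1\sin\psi_1=w_2\sin\psi_2=:c>0 .
\]
The smaller eigenvalue $b$ of \eqref{K4} is at most the second diagonal entry.
Therefore
\[
 b\le\sum_{i=1}^3w_i+\sum_{i=1}^2\frac{3w_i\sin^2\psi_i}{r_i^5-r_i^2}
 <\frac1s\sum_{i=1}^2w_i\Big(\frac{\sin^2\psi_i}{\cos\psi_i}-\cos\psi_i\Big)
 =-\frac{2c}{s}\,(\cot2\psi_1+\cot2\psi_2).
\]
The last expression is negative, since $2\psi_1+2\psi_2<\pi$.

(ii) Here $\alpha=\beta=\frac12$, so $\nu_1=3$ by Lemma \ref{L:bessel}. The
algebraic multiplicity of $1$ is even, hence equal to $4$, and $M\ne I$.
\end{proof}

\end{document}
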